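\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\adj}{adj}
\newcommand{\M}{\mathsf{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title{Higher-order modulation instability of Manakov equations at finite modulation depth: Frequency jumps of arbitrary length, their efficiency and their timing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study frequency jumps in the higher-order modulation instability of Manakov equations when the stable gap is wide and the depth of the initial modulation is arbitrary.
We find the tongues of parameters in which power jumps to the $k$-th harmonic, in both the focusing and the defocusing regimes.
We prove that the transferred power is a train of $\sech^2$ pulses, with an error $O(1/k)$ that is uniform for all times.
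The conversion can be arbitrarily close to complete, while the interior of the gap stays empty.
For a single pair of sidebands the waiting time grows as $k\ln k$, and we obtain it explicitly up to $O(\ln k)$.
At exceptional points inside the tongues, the unstable harmonic is never excited.
\end{abstract}

\maketitle

\section{Introduction}

A continuous wave in a nonlinear dispersive medium can amplify periodic perturbations. This modulation instability (MI) was found in optics \cite{Bespalov} and for water waves \cite{Benjamin}. In the focusing nonlinear Schr\"odinger equation (NLSE), one unstable frequency produces one growth-decay cycle, the Akhmediev breather (AB) \cite{AB}. If harmonics of that frequency are also unstable, they produce further cycles. This is the higher-order MI \cite{Erkintalo}.

Two coupled waves obeying the Manakov equations \cite{Manakov} have an additional instability band, which moves to high frequencies as their relative wavenumber grows \cite{Forest}. Chen, Liu and Akhmediev \cite{CLA} discovered that a single pair of sidebands can then send power over the stable gap between the bands. They simulated the jumps $\omega\to3\omega$ and $2\omega\to6\omega$, reproduced them with multi-AB solutions having fitted shifts, and mapped the region of existence numerically. Similar jumps were later found for three components \cite{CL}. It was also shown that a stable harmonic in a narrow gap can dominate the spectrum \cite{SLWB}. A related effect, the excitation of an unstable harmonic from a lower input frequency, has been observed in fibres \cite{Fatome}.

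Predictive theories of such dynamics are expansions around the plane wave. Grinevich and Santini \cite{GS} expressed the AB recurrence of the scalar NLSE through the initial data, to leading order in the modulation depth $\varepsilon$. For the Manakov equations, Dong, Wang and Liu \cite{DWL} recently used matched asymptotic expansions to predict the excitation times of a fixed set of harmonics as $\varepsilon\to0$. Pendulum-like exchange of power between two pumps and two sidebands is known from four-wave truncations \cite{DST}. It has been proved for a related coupled system with small amplitudes, on finite time intervals \cite{GPT}. These results do not cover a long jump at a given depth. By the time such a jump occurs, the low harmonics may have gone through many large cycles.

In this paper, we solve this problem for the full Manakov equations. Our small parameter is the inverse length of the jump, $1/k$. We determine when a jump occurs, how much power it carries, and how it repeats for all times (Theorem \ref{th1}). We then calculate the waiting time for the initial conditions of Ref.~\cite{CLA}, at any depth (Theorem \ref{th2}). All results are analytic, and complete proofs are given in the Appendices.

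\section{Vector MI and the stable gap}

We write the Manakov equations as
\begin{equation}\label{manakov}
i\frac{\partial\psi^{(j)}}{\partial t}+\frac12\frac{\partial^2\psi^{(j)}}{\partial x^2}+\sigma\left(|\psi^{(1)}|^2+|\psi^{(2)}|^2\right)\psi^{(j)}=0,\qquad j=1,2,
\end{equation}
with $\sigma=1$ in the focusing regime and $\sigma=-1$ in the defocusing one. The initial conditions are
\begin{equation}\label{data}
\psi^{(1)}(0,x)=f(x)e^{i\beta x},\qquad \psi^{(2)}(0,x)=f(x)e^{-i\beta x},\qquad \beta>0.
\end{equation}
Here $f\neq0$ is any smooth, real and even function of period $2\pi/\omega$. We denote the mean value of $f^2$ by $N$. The main example is the single pair of sidebands,
\begin{equation}\label{cosine}
f=a(1+\varepsilon\cos\omega x),\qquad N=a^2(1+\varepsilon^2/2).
\end{equation}
The solution is smooth and global, and $\psi^{(2)}(t,x)=\psi^{(1)}(t,-x)$ by uniqueness. It is therefore enough to follow the spectrum of the first component,
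\begin{equation}
\psi^{(1)}=e^{i\beta x}\sum_n A_n(t)e^{in\omega x},\qquad \sum_n|A_n|^2=N.
\end{equation}

Let us recall the linear theory of the plane wave $f=a$ at large $\beta$ \cite{CLA}. A frequency $\Omega$ is unstable in the outer band $0<\sigma(\Omega^2-4\beta^2)<8a^2$. In the focusing regime there is also an inner band, $\Omega^2<4a^2-a^4/\beta^2$. The outer band is narrow, so only one harmonic can fall into it. Its number $k$ is the integer nearest to $2\beta/\omega$. We measure its detuning by
\begin{equation}
\gamma=\frac{\sigma}{4}\,k\omega\,(k\omega-2\beta).
\end{equation}
As $k\to\infty$, the outer band becomes $0<\gamma<a^2$. The fraction of power that has crossed the middle of the gap is
\begin{equation}
\rho(t)=\frac1N\sum_{n<-k/2}|A_n(t)|^2 .
\end{equation}
For $0<\gamma<N$ we shall also need
\begin{equation}\label{pars}
\nu=\sqrt{N/\gamma-1},\qquad G=2\gamma\nu=2\sqrt{\gamma(N-\gamma)},\qquad \rho_*=1-\gamma/N .
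\end{equation}

\section{Frequency jumps at finite modulation depth}

We fix an arbitrarily small margin $c_0>0$. The threshold $k_0$, the constants $c,C>0$ and all $O$-terms below depend only on $\omega$, $c_0$, a lower bound for $N$ and an upper bound for the $H^2$ norm of $f$. In particular, they do not depend on $t$.

\begin{theorem}\label{th1}
For $k\ge k_0$ and all $t\ge0$, the solution of (\ref{manakov}), (\ref{data}) has the following properties.

(i) With $d_n=\min(|n|,|n+k|)$, we have $\sum_n d_n^2|A_n(t)|^2\le C$.

(ii) If $\gamma\le-c_0$ or $\gamma\ge N+c_0$, then $\rho(t)=O(1/k)$.

(iii) Let $c_0\le\gamma\le N-c_0$. The initial data determine a real number $b=O(1/k)$, defined by (\ref{point}) and continuous in $\beta$. If $b=0$, then $\rho(t)=O(1/k)$. If $b\ne0$, there is an infinite sequence $t_1<t_2<\dots$ such that
\begin{equation}\label{train}
\rho(t)=\rho_*\sum_{l=1}^{\infty}\sech^2[G(t-t_l)]+O(1/k).
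\end{equation}
Each of the numbers $Gt_1$ and $\frac12G(t_{l+1}-t_l)$ equals
\begin{equation}\label{times}
[1+O(1/k)]\ln(1/|b|)+O(1),
\end{equation}
uniformly in $l$. In both cases,
\begin{equation}\label{replica}
\sum_{n>-k/2}\left(\sqrt{1-\rho}\,|A_{-k-n}|-\sqrt{\rho}\,|A_n|\right)^2=O(1/k).
\end{equation}
\end{theorem}

Part (i) shows that the transfer is a true jump. The spectrum consists of two combs, centred at $n=0$ and $n=-k$. The total power at distance $d$ or more from both centres never exceeds $C/d^2$. Thus the dominance of a stable harmonic, found in Ref.~\cite{SLWB} for $k=3$, cannot occur deep inside a wide gap. By (\ref{replica}), the new comb is a scaled mirror image of the whole comb around the pump.

Parts (ii) and (iii) give the existence diagram. Up to arbitrarily thin margins, long jumps are confined to the tongues
\begin{equation}\label{tongue}
0<\sigma k\omega(k\omega-2\beta)<4N
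\end{equation}
on the $(\omega,\beta)$ plane. For the input (\ref{cosine}), the tongues are wider than the linear band by the factor $1+\varepsilon^2/2$. They are also present in the defocusing regime. There the input frequency is stable, so this does not conflict with the absence of jumps from unstable inputs noted in Refs.~\cite{CLA,CL}.

The efficiency of a jump is $\rho_*=1-\gamma/N$. It does not decrease with the length of the jump, and it tends to one near the edge $k\omega=2\beta$ of the tongue. The height and the width of the pulses depend on $f$ only through its mean power. No assumption is made on the number of unstable low harmonics or on their evolution.

The shape of $f$ enters only through the seed $b$. This number measures the splitting of a complex double point of the conserved Floquet spectrum. For a single pair of sidebands we can calculate it. Let
\begin{align}
I&=I_r+iI_i=\frac a\omega\int_0^1\left[\frac{-2\sigma\zeta}{(1-\zeta^2)(\zeta+i\nu)}\right]^{1/2}d\zeta,\label{Iint}\\
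L&=\ln\frac{\sqrt2\,k\omega}{e\,a\varepsilon}+\frac14\ln(1+\nu^2)+\frac\nu2\arctan\frac1\nu,\label{Lconst}
\end{align}
where the square root has positive real part, and let
\begin{equation}\label{Fk}
F=\begin{cases}
\cosh2I_r-(-1)^{k/2}\cos2I_i,& k\ \text{even},\\[2pt]
\sinh2I_r+\sigma(-1)^{(k-1)/2}\sin2I_i,& k\ \text{odd}.
\end{cases}
\end{equation}

\begin{theorem}\label{th2}
Let $f$ be given by (\ref{cosine}) with $0<\varepsilon\le\varepsilon_0$, where $a>0$ and $\varepsilon_0$ are arbitrary and fixed. Let $c_0\le\gamma\le N-c_0$. Then, uniformly in $\varepsilon$,
\begin{equation}\label{seed}
b=-\sigma\mathcal A\,[F+O(k^{-1/4})],\qquad \mathcal A>0,\qquad \ln\mathcal A=-kL+O(\ln k).
\end{equation}
Consequently, if $F$ is bounded away from zero and $k$ is large enough, the jumps occur at the times
\begin{equation}\label{tl}
t_l=\frac{2l-1}{G}\left[kL+O\!\left(\ln\frac k\varepsilon\right)\right],\qquad l=1,2,\dots
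\end{equation}
\end{theorem}

The term $k\ln(1/\varepsilon)$ in (\ref{tl}) agrees with the small-depth scaling of Ref.~\cite{DWL}. Equation (\ref{tl}) shows that the waiting time also contains $k\ln k$, and that the same law holds for deep modulation such as $\varepsilon=1$. The spectral broadening during the earlier cycles of the low harmonics does not shorten the wait.

Let us now check the condition on $F$. For even $k$ we have $F>0$, because $I_r>0$. In the defocusing regime the argument of the integrand in (\ref{Iint}) lies in $(-\pi/4,0)$. Then $I_r>|I_i|$, and $F>0$ for odd $k$ as well. In these cases every point of the tongue, away from its edges, produces the jumps.

The remaining case is $\sigma=1$ with odd $k$. Here $F$ is analytic in $\nu>0$. Splitting the integral (\ref{Iint}) at $\zeta=\nu$ gives, as $\nu\to0$,
\[
I_r=\frac{a}{\sqrt2\,\omega}\,\nu\ln\frac1\nu+O(\nu),\qquad I_i=\frac{\pi a}{\sqrt2\,\omega}+O(\nu).
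\]
Hence $F$ is not constant, and its zeros are isolated. Away from them, (\ref{tl}) applies.

These zeros do occur. Take $k\equiv1\pmod 4$ and $\sin(\sqrt2\pi a/\omega)<0$, as for $a=\omega=1$. Then $F<0$ for small $\nu$. For large $\nu$ the numbers $I_r$ and $I_i$ are small and positive, so $F>0$. By (\ref{seed}) and continuity, every such tongue with large $k$ contains a value of $\beta$ at which $b=0$ exactly. For small $\varepsilon$, the harmonic $k\omega$ is linearly unstable at this point. Nevertheless, by Theorem \ref{th1}, the jump never takes place. Counting the unstable harmonics is thus not sufficient to predict the evolution.

\section{Conclusions}

We have proved that the frequency jumps of Manakov equations exist for arbitrarily long gaps and for any modulation depth. Their region of existence, efficiency, pulse shape and waiting time are explicit, and the description holds through infinitely many recurrences. We also found exceptional points at which an unstable harmonic is never excited.

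The results have limits. We have not estimated $k_0$, so the short jumps $k=3$ and $k=6$ of Ref.~\cite{CLA} are not claimed to be covered. The edges of the tongues are excluded. Finally, the seed (\ref{seed}) is extremely small, and noise or numerical error may trigger a long jump earlier than (\ref{tl}) predicts. Theorem \ref{th1} remains valid, with a different $b$, for any perturbation that preserves the form (\ref{data}).

\appendix

\section{Lax pair and confinement of the spectrum}\label{appA}

The scaling $\psi(t,x)=\omega\tilde\psi(\omega^2t,\omega x)$ allows us to set $\omega=1$ in all proofs. We write $\psi_j=\psi^{(j)}$, $D=-i\partial_x$ and $\langle u,v\rangle=(2\pi)^{-1}\int_0^{2\pi}\bar uv\,dx$, with norm $\|\cdot\|$. A bar denotes complex conjugation, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

We use the Lax pair \cite{Manakov} in the form familiar from reductions of the Kadomtsev--Petviashvili hierarchy \cite{KSS}:
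\begin{align}
D\phi&=\lambda\phi+\sigma\sum_j\psi_jw_j, & Dw_j&=\bar\psi_j\phi,\label{laxx}\\
i\phi_t&=\tfrac12D^2\phi-\sigma|\psi|^2\phi, & iw_{j,t}&=\tfrac12(\bar\psi_jD\phi-\phi D\bar\psi_j).\label{laxt}
\end{align}
Here $|\psi|^2=|\psi_1|^2+|\psi_2|^2$. Expanding $w/\phi=\sum r_n\lambda^{-n}$ gives
\[
r_1=\bar\psi,\qquad r_{n+1}=-Dr_n-\sigma\sum_{l=1}^{n-1}(\psi\cdot r_l)r_{n-l}.
\]
The densities $\psi\cdot r_n$ are periodic, and their means $H_n$ are the usual conserved quantities. We have $H_1=\|\psi\|^2$ and $H_3=\|D\psi\|^2-\sigma\||\psi|^2\|^2$. The quantity $H_5$ consists of $\|D^2\psi\|^2$, quartic terms with two derivatives and sextic terms without derivatives. After integration by parts, and since $\|\psi\|$ is bounded,
\begin{equation}\label{H5}
H_5-2\beta^2H_3+\beta^4H_1=\|(D^2-\beta^2)\psi\|^2+O\!\left(\|\psi\|_\infty^2\|D\psi\|^2+\beta^2\|\psi\|_\infty^2+\|\psi\|_\infty^4\right).
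\end{equation}
At $t=0$ this is $O(\beta^2)$.

Put $Z=1+\beta^{-1}\|(D^2-\beta^2)\psi\|$. Since $|(\beta+n)^2-\beta^2|\ge\beta(d_n-\frac12)$, we have $\sum d_n^2|A_n|^2\le CZ^2$. The Cauchy--Schwarz inequality with the weight $1+d_n^2/Z^2$ gives $\|\psi\|_\infty^2\le CZ$. Also $\|D\psi\|^2\le C(\beta^2+\beta Z)$. Conservation of (\ref{H5}) now implies
\[
\beta^2Z^2\le C(\beta^2Z+\beta Z^2).
\]
For large $\beta$ this gives $Z\le C$ at all times. This proves Theorem \ref{th1}(i), and also $\|\psi\|_\infty\le C$.

\section{Reduction of the Lax pair}\label{appB}

The reduction to a $2\times2$ matrix is of Lyapunov--Schmidt type. Such reductions were used for spectral gaps by Djakov and Mityagin \cite{DM}, and near the Manakov plane wave in Ref.~\cite{DWL}. Here we apply it to the exact solution at every time.

Set
\[
K=k/2,\qquad \theta=K-\beta,\qquad \kappa=K\theta=\sigma\gamma,\qquad \theta_1=-\theta,\quad\theta_2=\theta .
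\]
Then $|\theta|\le\frac14$. Write $\psi_j=e^{i\theta_jx}v_j$. The functions $v_j$ belong to the space $\mathcal H$ spanned by $e^{i\xi x}$ with $\xi\in K+\mathbb Z$. They are exchanged by the reflection $(\Pi u)(x)=u(-x)$. Let $v_j^\pm$ be their parts with $\xi\gtrless0$. By Appendix \ref{appA},
\begin{equation}\label{conf}
\|(|D|-K)v_j\|\le C .
\end{equation}
The Gram matrices $Q^\pm_{jl}=\langle v_j^\pm,v_l^\pm\rangle$ satisfy $Q^-=\sigma_1Q^+\sigma_1$. They define real functions $X(t)$ and $Y(t)$ through
\begin{equation}\label{Q}
Q^+=\tfrac N2\left[1+X\sigma_1+Y\sigma_2+(1-2\rho)\sigma_3\right]+O(K^{-2}).
\end{equation}
The error is the power of the mode $\xi=0$, if there is one. Initially $X$, $Y$ and $\rho$ are $O(1/K)$.

\subsection{Bloch solutions}

Let $\lambda=K\mu$ and $p=s/K$. Here $\mu$ lies in a fixed compact subset of the upper half-plane, and $|p|\le\frac12$. We seek solutions of (\ref{laxx}) of the form
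\[
\phi=e^{ipx}u,\qquad w_j=e^{i(p-\theta_j)x}y_j,
\]
with $u\in\mathcal H$ and $2\pi$-periodic $y_j$. Let $z_j$ be the mean of $y_j$. Let $T_j$ multiply the $n$-th Fourier coefficient by $(n+p-\theta_j)^{-1}$ for $n\ne0$, and by zero for $n=0$, so that $\|T_j\|\le4$. Equations (\ref{laxx}) become $y_j=z_j+T_j\bar v_ju$, $(p-\theta_j)z_j=\langle v_j,u\rangle$, and
\begin{equation}\label{res}
u=\sigma\R\sum_lz_lv_l,\qquad \R=\Big(D+p-\lambda-\sigma\sum_jv_jT_j\bar v_j\Big)^{-1}.
\end{equation}
The inverse exists and is $O(1/K)$, since $\mathrm{Im}\,\lambda\ge cK$. Thus Bloch solutions correspond one-to-one to null vectors $z$ of the holomorphic matrix
\begin{equation}\label{Mdef}
\M(s,\mu,t)=s+\kappa\sigma_3-\sigma K\big(\langle v_j,\R v_l\rangle\big)_{j,l=1,2}.
\end{equation}

The flow (\ref{laxt}) is linear and invertible, and it preserves the Bloch conditions. Therefore the dimension of $\ker\M$, and hence the zero set of $\det\M$, does not depend on $t$.

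The resolvent identity and (\ref{conf}) give, in $L^2$,
\begin{equation}\label{Rv}
K\R v_l=\frac{v_l^+}{1-\mu}-\frac{v_l^-}{1+\mu}+O(1/K).
\end{equation}
Hence $\M=\M_0+O(1/K)$, where, with $\varpi=\sigma N/(1-\mu^2)$,
\begin{equation}\label{M0}
\M_0=s+\kappa\sigma_3-\varpi\left[(1-2\rho)\sigma_3+Y\sigma_2+\mu(1+X\sigma_1)\right].
\end{equation}
By Cauchy's estimates, the same error bound holds for the derivatives in $s$ and $\mu$. The leading term is the Lax matrix of a classical two-spin Gaudin model \cite{Gaudin}.

The mean of the second equation in (\ref{laxt}) is $i\dot z_j=\langle[D+\frac12(\bar p+\theta_j)]v_j,u\rangle$. By (\ref{conf}), $Dv_j=K(v_j^+-v_j^-)+O(1)$. Together with (\ref{res}) and (\ref{Rv}), this yields
\begin{equation}\label{zdot}
i\dot z=\varpi\left[1+X\sigma_1+\mu Y\sigma_2+\mu(1-2\rho)\sigma_3\right]z+O(|z|/K).
\end{equation}

\subsection{Invariants}

Suppose that $|\kappa|\le\kappa_0$ for a fixed $\kappa_0\ge N$. We have
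\[
\det\M_0=(s-\varpi\mu)^2-\kappa^2+2\kappa\varpi-\sigma\varpi(4\gamma\rho-NX^2)-\varpi^2\left[X^2+Y^2+(1-2\rho)^2\right].
\]
By Rouch\'e's theorem, $\det\M$ has exactly two zeros $s_1,s_2$, counted with multiplicity, in a large fixed disc of the $s$ plane. Since the zero set is conserved, $\W(s,\mu)=(s-s_1)(s-s_2)$ does not depend on $t$. The contour integrals for $s_1+s_2$ and $s_1^2+s_2^2$ show that $\W$ is holomorphic and that $\W=\det\M_0+O(1/K)$. The maximum principle then gives
\begin{equation}\label{EW}
\det\M=E\,\W,\qquad E(s,\mu,t)=1+O(1/K),
\end{equation}
with $E$ holomorphic in $s$ and $\mu$.

In particular, $\det\M_0$ is conserved up to $O(1/K)$. Using two different values of $\varpi$, we obtain for all $t$
\begin{equation}\label{inv}
X^2+Y^2+(1-2\rho)^2\simeq1,\qquad 4\gamma\rho\simeq NX^2 .
\end{equation}
Here and below, $\simeq$ means equality up to $O(1/K)$.

The first relation says that $\det Q^+\simeq0$. The Fourier coefficients of $v_1^+$ and $v_2^+$ are $A_n$ and $A_{-k-n}$ with $n>-K$. By the Cauchy--Schwarz inequality,
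\[
\sum_{n>-K}\left(\|v_1^+\|\,|A_{-k-n}|-\|v_2^+\|\,|A_n|\right)^2\le2\det Q^+ .
\]
This proves (\ref{replica}).

\subsection{Absence of jumps outside the tongues}

First let $|\kappa|\le\kappa_0$. If $\gamma\le-c_0$, the second relation in (\ref{inv}) gives $\rho\simeq0$. If $\gamma\ge N+c_0$, the two relations give $4\gamma\rho\le4N\rho+O(1/K)$, and again $\rho\simeq0$.

Now let $|\kappa|>\kappa_0$ with $\kappa_0$ large, and take $\mu=i$. By Rouch\'e's theorem, $\det\M$ has a zero $s=-\kappa+O(1)$ at $t=0$. It remains a zero at all times, and $|\M_{22}|\ge|\kappa|$ there. Since $|Q_{12}^\pm|^2\le N^2\rho$, we get
\[
|\M_{11}|=|\M_{12}\M_{21}/\M_{22}|\le C(\rho+K^{-2})/\kappa_0 .
\]
On the other hand, $\M_{11}(t)-\M_{11}(0)\simeq\sigma N\rho$ by (\ref{M0}). For large $\kappa_0$ this forces $\rho\simeq0$. Theorem \ref{th1}(ii) is proved.

\section{Growth-decay cycles}\label{appC}

From now on, $c_0\le\gamma\le N-c_0$.

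\subsection{Definition of the seed}

Take $s$ and $\mu$ purely imaginary. Passing to the adjoint of $\R$ replaces $(p,\lambda)$ by $(-p,-\lambda)$. Conjugation by $\Pi$ reverses $D$ and exchanges the two components. Hence $\R^\dagger=-\Pi\R\Pi$, and $\sigma_1\M$ is anti-Hermitian.

At $t=0$ the Fourier coefficients of $v_j$ are real, so $\R$ and $\M$ are also symmetric matrices. Thus $\M_{12}=\M_{21}$ is imaginary and $\M_{22}=-\overline{\M_{11}}$. Put $e^{i\vartheta}=(1+i\nu)/(1-i\nu)$. We fix $(s,\mu)$ and define $b$ by
\begin{equation}\label{point}
\M_{11}(s,\mu,0)+e^{i\vartheta}\M_{12}(s,\mu,0)=0,\qquad ib=\M_{12}(s,\mu,0).
\end{equation}

The left side of the first equation is $s+\kappa-\sigma N/(1-\mu)+O(1/K)$, with an error that is small in $C^1$. The leading term vanishes at $\mu=i\nu$, $s=i\kappa\nu$, and its real Jacobian there is invertible. By the contraction principle, there is a unique imaginary solution within $O(1/K)$ of this point, and it is continuous in $\beta$. At this solution $\varpi\simeq\kappa$, and
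\begin{equation}\label{Mpt}
\M\simeq\kappa\left(2\rho\,\sigma_3-Y\sigma_2-i\nu X\sigma_1\right)\qquad\text{for all }t .
\end{equation}
In particular, $b=O(1/K)$.

If $b=0$, then $\M=0$ at $t=0$. The kernel stays two-dimensional, so $\M=0$ for all $t$. By (\ref{Mpt}), $\rho\simeq0$, as claimed.

\subsection{A closed system for one Bloch solution}

Let $\delta=|b|>0$. By (\ref{point}), $z(0)=(1,e^{i\vartheta})^T$ is a null vector. We evolve the corresponding Bloch solution by (\ref{laxt}). Since $\sigma_1\M$ is anti-Hermitian and annihilates $z(t)\ne0$,
\begin{equation}\label{rank1}
\M=i\alpha\begin{pmatrix}-\bar z_1z_2&|z_1|^2\\|z_2|^2&-z_1\bar z_2\end{pmatrix},\qquad \adj\M=-i\alpha\,zz^\dagger\sigma_1,
\end{equation}
where $\alpha(t)$ is real and $\alpha(0)=b$. Differentiating (\ref{EW}) at our point, where $\W=0$, gives
\begin{equation}\label{grad}
-i\alpha\,z^\dagger\sigma_1(\partial\M)z=E\,\partial\W,\qquad \partial=\partial_s\ \text{or}\ \partial_\mu .
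\end{equation}
Evaluation at $t=0$ shows that both constants $\partial\W$ are $O(\delta)$.

Next, $\partial_\mu\R=K\R^2$ and $\R^\dagger=-\Pi\R\Pi$ imply
\[
z^\dagger\sigma_1(\partial_\mu\M)z=\sigma K^2\langle\Pi u,u\rangle .
\]
This quantity is exactly conserved. Indeed, $iu_t=Hu$ with $H=\frac12(D+p)^2-\sigma|\psi|^2$, and $H^\dagger=\Pi H\Pi$. To find its value, note from (\ref{M0}) that
\begin{equation}\label{dM}
\partial_s\M\simeq1,\qquad
\partial_\mu\M=-\sigma N\,\mathrm{diag}\left[(1-i\nu)^{-2},(1+i\nu)^{-2}\right]+O(|X|+|Y|+\rho+1/K).
\end{equation}
With our choice of $\vartheta$, the conserved value is $-2\kappa+O(1/K)$, which is nonzero. Together with (\ref{grad}) and (\ref{EW}), this gives for all $t$
\begin{equation}\label{alpha}
\alpha=b\,[1+O(1/K)],\qquad |z|\ge c .
\end{equation}

Comparison of (\ref{Mpt}) and (\ref{rank1}) yields
\begin{equation}\label{alg}
\alpha|z|^2\simeq-2\kappa\nu X,\qquad \alpha\,z^\dagger\sigma_3z\simeq2\kappa Y,\qquad \alpha\bar z_1z_2\simeq2i\kappa\rho .
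\end{equation}
We introduce
\[
q=\frac{N\delta|z|^2}{G^2},\qquad h=\sigma\frac{z^\dagger\sigma_3z}{|z|^2}\in[-1,1].
\]
By (\ref{inv}), (\ref{alpha}) and (\ref{alg}), the function $q$ is bounded, and
\begin{equation}\label{rhoq}
\rho\simeq\rho_*q^2,\qquad q\sqrt{1-h^2}\simeq q^2 .
\end{equation}

We also need a bound that remains useful for $q\ll1/K$. By (\ref{alg}), the error in (\ref{dM}) is $O(q+1/K)$. The two equations (\ref{grad}) therefore bound $\alpha\,\mathrm{Re}(z_1\bar z_2)$ and $\alpha\,\mathrm{Re}[(1-i\nu)^{-2}z_1\bar z_2]$ by $C[\delta+q(q+1/K)]$. Since $(1-i\nu)^{-2}$ is not real, the same bound holds for $|\alpha z_1z_2|$. Thus
\begin{equation}\label{small}
\sqrt{1-h^2}\le C_1\left(\delta/q+q+1/K\right),\qquad q\ge c\delta .
\end{equation}

Finally, (\ref{zdot}) gives, up to $O(|z|^2/K)$,
\[
\frac{d}{dt}|z|^2=2\kappa\nu\left[(1-2\rho)z^\dagger\sigma_3z+Yz^\dagger\sigma_2z\right],\qquad
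\frac{d}{dt}z^\dagger\sigma_3z=2\kappa\left[\nu(1-2\rho)|z|^2+Xz^\dagger\sigma_2z\right].
\]
To the same accuracy, (\ref{alg}) gives $Yz^\dagger\sigma_2z=2\rho\,z^\dagger\sigma_3z$ and $Xz^\dagger\sigma_2z=-2\rho|z|^2/\nu$. Using $2\kappa\nu=\sigma G$ and $1+\nu^{-2}=1/\rho_*$, we arrive at
\begin{equation}\label{ode}
\frac{d}{dt}\ln q\simeq Gh,\qquad \dot h\simeq G(1-h^2-2q^2),
\end{equation}
with $h(0)=0$ and $q(0)=2N\delta/G^2$. The error in the first equation is relative to $q$. This is what allows us to follow an arbitrarily small seed.

\subsection{The sequence of jumps}

Fix $q_0<\min(\frac14,\frac1{2C_1})$ and take $K$ large. Two facts will be used. If $q\le q_0$ and $|h|\le\frac12$, then $\dot h\ge G/2$ by (\ref{ode}). If $q\le q_0$ and $h=0$, then $c\delta\le q\le C\delta$ by (\ref{small}).

\emph{Growth.} Suppose that $h=0$ and $q\le q_0$ at a time $t'$, as is the case for $t'=0$. Within a time $1/G$, the function $h$ reaches $\frac12$. It cannot fall below this value while $q\le q_0$. From then on $\ln q$ grows at a rate of at least $G/3$, until $q=q_0$ at some time $t''$. Hence the integral of $q^2+\delta^2/q^2$ over $[t',t'']$ is bounded. By (\ref{small}),
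\[
0\le1-h\le1-h^2\le C(\delta^2/q^2+q^2+K^{-2}).
\]
Integration of the first equation in (\ref{ode}) gives
\begin{equation}\label{dur}
G(t''-t')=[1+O(1/K)]\ln(1/\delta)+O(1).
\end{equation}

\emph{Jump.} At $t''$ we have $h\simeq\sqrt{1-q_0^2}$ by (\ref{rhoq}). Define $t_l>t''$ by $\sech[G(t''-t_l)]=q_0$. With $P=qh$, the system (\ref{ode}) reads
\[
\dot q\simeq GP,\qquad \dot P\simeq G(q-2q^3).
\]
Without the errors, it has the solution $\tilde q=\sech[G(t-t_l)]$, $\tilde P=\dot{\tilde q}/G$. The distance $r$ between $(q,P)$ and $(\tilde q,\tilde P)$ is $O(1/K)$ at $t''$, and it obeys
\[
|\dot r|\le Gr+C(\tilde q^2+r^2)r+C/K .
\]
Since $\tilde q^2$ is integrable, Gronwall's inequality and a continuity argument give $r\le Ce^{G|t-t_l|}/K$ in the window $G|t-t_l|\le\frac12\ln K$. There $|q^2-\tilde q^2|\le r(2\tilde q+r)\le C/K$.

\emph{Decay.} At the time after $t_l$ when $\tilde q=q_0/2$, we have $q\simeq q_0/2$ and $h<-\frac12$. While $h\le-\frac12$, the function $q$ decays exponentially. Since $q\ge c\delta$, the function $h$ must reach $-\frac12$. It then reaches zero within a time $1/G$, and $q$ stays below $q_0$ throughout. The argument used for the growth shows that this stage also has the duration (\ref{dur}). At its end a new growth stage begins.

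By induction we obtain the infinite sequence $t_l$ and the estimate (\ref{times}). Since $\delta\le C/K$, the stages of growth and decay extend beyond the ends of the windows. On each stage $q$ is monotone up to a bounded factor, so $q^2=O(1/K)$ outside the windows. The tails of the pulses there are also $O(1/K)$. With (\ref{rhoq}), this proves (\ref{train}) and completes the proof of Theorem \ref{th1}.

\section{The seed for a single pair of sidebands}\label{appD}

We calculate $ib=-\sigma K\langle v_1,\R v_2\rangle$ at $t=0$ and at the point (\ref{point}). There $\theta=O(1/k)$, $p=O(1/k)$ is imaginary, and $\lambda=iK\nu+O(1)$ is imaginary. The calculation is a transfer-matrix version of the summation over walks in Ref.~\cite{DM}.

\subsection{Recurrence relation}

Label the Fourier modes by $j=\xi+K\in\mathbb Z$, and put $\eta=a\varepsilon/2$. Define
\[
g_j=\frac1{j-K+p-\lambda},\qquad S_j=\frac1{j+p-\theta}+\frac1{j-k+p+\theta},\qquad
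\Lambda_j=\begin{pmatrix}0&\sigma S_j\\g_j&0\end{pmatrix}.
\]
The first term of $S_j$ is omitted for $j=0$, and the second for $j=k$. Then $\sum_lv_lT_l\bar v_l=fSf$. Let $U=\R v_2$ and $W=e^{-iKx}+\sigma SfU$, so that $U=gfW$. The vectors $V_j=(W_j,U_j)^T$ of Fourier coefficients satisfy
\begin{equation}\label{rec}
V_j=\Lambda_j(\eta V_{j-1}+aV_j+\eta V_{j+1})+\delta_{j0}\bm e_1,\qquad
\langle v_1,\R v_2\rangle=\bm e_2^T(\eta V_{k-1}+aV_k+\eta V_{k+1}),
\end{equation}
where $\bm e_1,\bm e_2$ are the standard basis vectors.

In the norm $|W_j|+\sqrt k\,|U_j|$, every $\Lambda_j$ is $O(k^{-1/2})$. The Neumann series, on the line and on half-lines, then gives $V_0=\bm e_1+O(k^{-1/2})$ and $V_j=R_jV_{j-1}$ for $j\ge1$. Here $R_j=O(\eta k^{-1/2})$ and
\begin{equation}\label{ric}
R_j=\eta\,(1-a\Lambda_j-\eta\Lambda_jR_{j+1})^{-1}\Lambda_j .
\end{equation}
With errors measured in this norm,
\begin{equation}\label{prod}
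\langle v_1,\R v_2\rangle=\eta\,\bm e_2^T[1+O(k^{-1/2})]\,R_{k-1}\cdots R_1\,[\bm e_1+O(k^{-1/2})].
\end{equation}

Let $m$ be the largest integer below $K$. For $1\le j\le m$, let $\tau_j=\sqrt{\sigma S_jg_j}$ be the principal root. Define $\ell_j$ by $e^{2\ell_j}=\tau_j/g_j$, with a continuous branch, and put $\Gamma_j=e^{\ell_j\sigma_3}$. Then $\Lambda_j=\tau_j\Gamma_j\sigma_1\Gamma_j^{-1}$. With $\zeta=1-j/K$, we have
\begin{equation}\label{Sg}
S_j=\frac{2\zeta\,[1+O(1/k)]}{K(1-\zeta^2)},\qquad g_j=-\frac{1+O(1/k)}{K(\zeta+i\nu)} .
\end{equation}
Summing over $1\le j\le m$, we find
\begin{equation}\label{sums}
\sum|\tau_j|=O(1),\qquad \sum|\tau_j|^2=O(k^{-1}\ln k),\qquad a\sum\tau_j=I+O(k^{-1/2}).
\end{equation}

At site $j$ we use the local norm $|\Gamma_j^{-1}V|$. Since $\Lambda_{k-j}=-\bar\Lambda_j$, we assign to site $k-j$ the norm and the value $|\tau_j|$ of site $j$. For even $k$, we assign those of site $m$ to the central site $K$. Neighbouring norms, and neighbouring values of $|\tau_j|$, differ by bounded factors. At $j=1$ and $j=k-1$, the local norm is equivalent to a multiple of the norm used in (\ref{prod}). Downward induction in (\ref{ric}) gives $R_j=O(\eta|\tau_j|)$ in the local norm, and therefore
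\begin{equation}\label{Rj}
R_j=\eta\left[\Lambda_j+a\Lambda_j^2+O(|\tau_j|^3)\right],\qquad 1\le j\le k-1 .
\end{equation}

\subsection{The first half of the gap}

Define $c_j$ for $1\le j\le m$ by
\[
c_j-c_{j-1}=(-1)^j(\ell_j-\ell_{j-1}),\qquad c_{\lfloor k/4\rfloor}=0 .
\]
Put $\Delta_j=\min(j,K-j)$. The explicit forms of $S_j$ and $g_j$ show that the first and second differences of $\ell_j$ are $O(1/\Delta_j)$ and $O(1/\Delta_j^2)$. Summation by parts shows that all $c_j$ are bounded, and that $c_j=O(k^{-1/2})$ when $\Delta_j\ge\sqrt k$. The first differences of $\mathrm{Im}\,\ell_j$ are $O(1/k)$, and their total variation is also $O(1/k)$. Hence $\mathrm{Im}\,c_m=O(1/k)$.

We substitute
\[
V_j=\eta^j\tau_1\cdots\tau_j\,\Gamma_j\sigma_1^je^{c_j\sigma_3}B_j\quad(j\ge1),\qquad B_0=e^{-c_1\sigma_3}\Gamma_1^{-1}V_0 .
\]
Then (\ref{Rj}) becomes
\[
B_j=\left[1+a\tau_je^{-c_j\sigma_3}\sigma_1e^{c_j\sigma_3}+O(|\tau_j|^2)\right]B_{j-1}.
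\]
The sites with $\Delta_j<\sqrt k$ contribute only $O(k^{-1/4})$ to $\sum|\tau_j|$. By (\ref{sums}), the product of these matrices is $e^{I\sigma_1}+O(k^{-1/4})$. Thus $V_m=\eta^mJ\,\Phi$, where
\begin{equation}\label{Phi}
J=e^{-c_1-\ell_1}\prod_{j=1}^m\tau_j,\qquad
\Phi=\Gamma_m\sigma_1^me^{c_m\sigma_3}\left[\begin{pmatrix}\cosh I\\ \sinh I\end{pmatrix}+O(k^{-1/4})\right].
\end{equation}

\subsection{Matching at the centre}

The second half is a mirror image of the first. We have $\Lambda_{k-j}^T=(\sigma_1\sigma_3)\bar\Lambda_j(\sigma_1\sigma_3)^{-1}$ and $\bm e_2=\sigma_1\sigma_3\bm e_1$. Transposition followed by conjugation with $\sigma_1\sigma_3$ preserves the local operator norms, and hence the errors in (\ref{Rj}). The same calculation therefore gives
\[
\eta\,\bm e_2^T[1+O(k^{-1/2})]R_{k-1}\cdots R_{k-m}=\eta^{m+1}\bar J\,\tilde\Phi^\dagger\sigma_3\sigma_1,
\]
where $\tilde\Phi$ has the same expansion (\ref{Phi}) as $\Phi$.

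For odd $k=2m+1$, the two halves meet directly:
\[
\langle v_1,\R v_2\rangle=\eta^k|J|^2\left[2i\,\mathrm{Im}(\bar\Phi_1\Phi_2)+O(k^{-1/4})\right].
\]
By (\ref{Sg}), $2\,\mathrm{Im}\,\ell_m=\sigma\pi/4-\pi/2+O(1/k)$. We also use $\mathrm{Im}\,c_m=O(1/k)$ and the identity $2\,\overline{\cosh I}\,\sinh I=\sinh2I_r+i\sin2I_i$. The result is
\[
\langle v_1,\R v_2\rangle=\frac{i}{\sqrt2}\,\eta^k|J|^2\left[\sinh2I_r+\sigma(-1)^m\sin2I_i+O(k^{-1/4})\right].
\]

For even $k=2m+2$, the factor $R_K$ stands between the halves. Here $S_K=O(k^{-3})$, whereas $S_m$ is of order $k^{-2}$. Hence $R_K=\eta[g_K\bm e_2\bm e_1^T+O(|\tau_m|/k)]$ in the local norm. Moreover, $g_K=i|g_K|$, and $|g_K|e^{2\mathrm{Re}\,\ell_m}$ is of order $|\tau_m|$. We obtain
\[
\langle v_1,\R v_2\rangle=\frac i2\,\eta^k|J|^2|g_K|\,e^{2\mathrm{Re}[\ell_m+(-1)^mc_m]}\left[\cosh2I_r+(-1)^m\cos2I_i+O(k^{-1/4})\right].
\]

In both cases the bracket is $F+O(k^{-1/4})$. So $b$ has the form (\ref{seed}), with $\mathcal A>0$ and
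\[
\ln\mathcal A=k\ln\eta+\sum_{j=1}^m\ln|S_jg_j|+O(\ln k).
\]
By (\ref{Sg}), the sum equals, up to $O(\ln k)$,
\[
K\int_0^1\ln\frac{2\zeta}{K^2(1-\zeta^2)\sqrt{\zeta^2+\nu^2}}\,d\zeta
=K\left[2-\ln2-2\ln K-\frac12\ln(1+\nu^2)-\nu\arctan\frac1\nu\right].
\]
Since $K/\eta=k/(a\varepsilon)$, restoring $\omega$ gives $\ln\mathcal A=-kL+O(\ln k)$. Equation (\ref{tl}) now follows from (\ref{times}). This proves Theorem \ref{th2}.

\end{document}
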